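\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\begin{abstract}
Aishwarya and Rotem proved a Brunn--Minkowski inequality with exponent $\frac{p-1}{pn}$ for star bodies, under log-concave measures with a $p$-homogeneous potential. We show that for origin-symmetric star bodies homogeneity can be dropped altogether: every even log-concave measure satisfies the inequality with exponent $c/n^2$, and this order is optimal.

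For the Gaussian measure we prove an inequality for arbitrary Borel sets. It contains the exponent $\frac1{2n}$ for star bodies, and raises it to $\kappa/n$, where $\kappa=0.7153\ldots$, when the smaller body has its barycenter at the origin. The constant $\kappa$ is the best possible, even for symmetric star bodies. In particular, the Gaussian inequality with exponent $\frac1n$ fails without convexity.
\end{abstract}

\title[Brunn--Minkowski inequalities for star bodies]{Brunn--Minkowski inequalities for star bodies via localization and doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Dimensional Brunn--Minkowski inequalities}
For $K_0,K_1\subseteq\R^n$ write $K_t=(1-t)K_0+tK_1$. Given a log-concave measure $\nu$ and two Borel sets of positive measure, we ask for which exponents $a$ one has
\begin{equation}\label{BM}
\nu(K_t)\ge\big((1-t)\nu(K_0)^a+t\nu(K_1)^a\big)^{1/a},\qquad 0\le t\le1.
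\end{equation}
The limiting case $a=0$ is log-concavity, and larger exponents give stronger statements.

Much is known for convex sets. For the standard Gaussian measure $\gamma$, Kolesnikov and Livshyts (\cite{KL}) obtained $a=\frac1{2n}$ when the sets contain the origin, and Eskenazis and Moschidis (\cite{EM}) obtained $a=\frac1n$ when they are symmetric. The latter result was extended to rotation-invariant measures in \cite{CR}. It was also extended to convex sets with Gaussian barycenter at the origin, by Han and Zhu (see the account in \cite{Am}) and by Milman, Nakamura and Tsuji (\cite{MNT}); Ammari (\cite{Am}) showed that here it suffices for $K_t$ to be convex.

For symmetric convex sets and a general even log-concave measure, Livshyts' exponent $n^{-4-o(1)}$ (\cite{Li}) was improved to $c/(n^3\log n)$ in \cite{EGT} and to $c/(n^2\log n)$ in \cite{Y1}. By \cite{LMNZ}, the recently announced proof of the log-Brunn--Minkowski conjecture (\cite{OA}) gives $\frac1n$. All of these results assume convexity.

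\subsection{Star bodies and potentials that are not homogeneous}
A \emph{star body} is a Borel set $K$ with $\lambda K\subseteq K$ for all $\lambda\in[0,1]$. Our starting point is the following result of Aishwarya and Rotem.

\begin{thm}[{\cite[Theorem 1.3]{AR}}]\label{thm:AR}
If $V:\R^n\to[0,\infty)$ is convex and $p$-homogeneous, $1<p<\infty$, then $\dd\nu=e^{-V}\dd x$ satisfies \eqref{BM} with $a=\frac{p-1}{pn}$ for all star bodies.
\end{thm}

Xiong and Yang (\cite{XY}) showed that for $V=|x|^p$ and convex bodies containing the origin, the best exponent is $\frac{p-1}{pn}+o(\frac1n)$, and that it equals $0$ when $p=1$ and $n\ge2$. Yang (\cite{Y2}) then found its exact value for $p=2$. Some centering of the sets is therefore unavoidable, whether one wants to reach general log-concave measures or to improve the leading constant. We do both, and in each case only the smaller set has to be centered.

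\begin{thm}\label{thm:main}
There are universal constants $c,C>0$ with the following property. Let $1\le p<\infty$ and let $\dd\nu=e^{-V}\dd x$ be a finite measure, where $V:\R^n\to[0,\infty]$, $V(0)=0$ and $V^{1/p}$ is convex. Let $K_0,K_1$ be star bodies with $0<\nu(K_1)\le\nu(K_0)$.
\begin{enumerate}
\item Inequality \eqref{BM} holds with $a=\frac{p-1}{pn}$.
\item If $V$ is even and $K_1$ is symmetric, then \eqref{BM} holds with
\[
a=a_{n,p}:=\max\Big\{\frac{p-1}{pn},\ \frac{c}{n^2}\Big\}.
\]
\item For $V=|x|^p$ and $n\ge2$, no exponent larger than $Ca_{n,p}$ is valid for all pairs of symmetric star bodies.
\end{enumerate}
\end{thm}

A potential as in Theorem \ref{thm:AR} is the $p$-th power of a convex gauge, so part (1) extends that theorem. It needs only a small change in the argument of \cite{AR}. The substance lies in part (2) with $p=1$: \emph{every even log-concave measure satisfies \eqref{BM} with $a=c/n^2$ on symmetric star bodies}. We know of no earlier positive exponent in this setting. By part (3), the order $n^{-2}$ is attained already by the density $e^{-|x|}$, for which symmetric convex sets have exponent $\frac1n$.

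\subsection{The best possible constant in Gauss space}
Let $\lambda_*=3.5128\ldots$ be the root in $(1,\infty)$ of $\lambda-1=2\log\lambda$, and put
\[
\beta=\frac1{\lambda_*-1}=0.3979\ldots,\qquad \kappa=\frac1{1+\beta}=1-\frac1{\lambda_*}=0.7153\ldots
\]

\begin{thm}\label{thm:gauss}
Let $K_0,K_1\subseteq\R^n$ be Borel sets with $0<\gamma(K_1)\le\gamma(K_0)$. Let $Y$ be a standard Gaussian vector conditioned to lie in $K_1$, and let $b=\E Y$. Then $\gamma$ satisfies \eqref{BM} with
\[
\frac1a=n+\beta\,\E|Y-b|^2+|b|^2 .
\]
\end{thm}

When $K_1$ is a star body we have $\E|Y|^2\le n$, which leads to the following strengthening of the Gaussian case of Theorem \ref{thm:AR}.

\begin{cor}\label{cor:gauss}
If moreover $K_1$ is a star body, then $\gamma$ satisfies \eqref{BM} with
\[
a=\frac{1}{(1+\beta)n+(1-\beta)|b|^2}\ge\frac1{2n}.
\]
In particular one may take $a=\kappa/n$ if $b=0$. The largest exponent $\alpha_n$ that is valid for $\gamma$ and all symmetric star bodies in $\R^n$ satisfies
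\[
n\alpha_n\ge\kappa\quad\text{for every }n,\qquad \lim_{n\to\infty}n\alpha_n=\kappa .
\]
\end{cor}

We do not determine $\alpha_n$ in a fixed dimension $n\ge2$, nor the best value of $c$ in Theorem \ref{thm:main}.

Section \ref{sec:overview} collects what optimal transport alone gives, including Theorem \ref{thm:main}(1), and outlines the two further arguments. Section \ref{sec:loc} proves Theorem \ref{thm:main}(2), and Section \ref{sec:gauss} proves Theorem \ref{thm:gauss}. Both optimality statements come from one family of examples in Section \ref{sec:ex}.

\subsection*{Notation and conventions}
\begin{itemize}
\item A set is \emph{symmetric} if $K=-K$. We write $\nu_K$ for the normalized restriction of $\nu$ to $K$.
\item For a random vector $X$ with density $\rho$, we put $h(X)=-\int\rho\log\rho$ and $\|X\|_q=(\E|X|^q)^{1/q}$.
\item The letters $c,C$ denote positive universal constants, which may change from line to line.
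\item We take $0<t<1$. Whenever $X$ and $Y$ are coupled, $Z=(1-t)X+tY$.
\end{itemize}

\section{Entropy, transport, and an outline of the proofs}\label{sec:overview}

Let $V$ and $\nu$ be as in Theorem \ref{thm:main}. If $X$ takes values in $K$, Jensen's inequality gives
\begin{equation}\label{gibbs}
\log\nu(K)\ge h(X)-\E V(X),
\end{equation}
with equality for $X\sim\nu_K$. A star body $K$ is approximated in measure from inside by the compact star bodies $[0,1]\cdot F$ with $F\subseteq K$ compact, and $F$ can be chosen symmetric when $K$ is. If $\nu(K_0)=\nu(K_1)$ then \eqref{BM} is log-concavity, while a strict inequality between these measures survives approximation. In this section and the next we may therefore take $K_0,K_1$ compact. Put
\[
L=\log\frac{\nu(K_0)}{\nu(K_1)}\ge0,\qquad \delta=\log\frac{\nu(K_t)}{\nu(K_0)^{1-t}\nu(K_1)^t},
\]
and $\psi(r)=\log(1-t+te^r)-tr$. Then \eqref{BM} reads $\delta\ge\psi(-aL)/a$. We have $\psi(0)=\psi'(0)=0$ and $e^{-|r|}\le\psi''(r)/(t(1-t))\le e^{|r|}$. Hence
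\begin{equation}\label{psi}
\psi(r)\ge t(1-t)g(|r|)\quad(r\in\R),\qquad \psi(r)\le2t(1-t)r^2\quad(|r|\le1),
\end{equation}
where $g(r)=r-1+e^{-r}$ is convex and $g(r)\ge\frac13\min(r,r^2)$ for $r\ge0$.

The star shape enters only through the next lemma; compare \cite[Lemma 5.3]{KL} and \cite[Section 3]{AR}.

\begin{lem}\label{lem:star}
Let $K$ be a compact star body and $X\sim\nu_K$. Then $\E V(X)\le n/p$ and $\|V(X)\|_4\le Cn$. If $V$ is $C^1$, then also $\E\ip{\nabla V(X)}{X}\le n$.
\end{lem}
\begin{proof}
For $0<\lambda<1$, the inequality $\nu(\lambda K)\le\nu(K)$ gives $\E e^{V(X)-V(\lambda X)}\le\lambda^{-n}$. Also $V(\lambda x)\le\lambda^pV(x)$. Taking $\lambda=\frac12$ we get $\E e^{V(X)/2}\le2^n$, which bounds the fourth moment. By Jensen's inequality, $\E[V(X)-V(\lambda X)]\le-n\log\lambda$. Dividing by $1-\lambda$ and letting $\lambda\to1$ gives the other two claims.
\end{proof}

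\begin{lem}\label{lem:transport}
Let $X,Y$ have bounded, compactly supported densities $\rho_0,\rho_1$, and couple them by the Brenier map, $Y=T(X)$. With $J=\log\rho_0(X)-\log\rho_1(Y)$,
\[
h(Z)\ge(1-t)h(X)+th(Y)+n\,\E\psi(J/n).
\]
\end{lem}
\begin{proof}
We use McCann's change of variables formula (\cite{Mc}; \cite[Theorem 4.8 and Proposition 5.9]{Vi}). Almost surely $DT(X)$ is positive definite with determinant $e^J$, and $Z$ has a density $\rho_t$ with $\rho_0(X)=\rho_t(Z)\det((1-t)I+tDT(X))$. The last determinant is at least $(1-t+te^{J/n})^n$, by concavity of $\det^{1/n}$. Take logarithms and expectations.
\end{proof}

Since $\psi$ is convex and $\E J=h(Y)-h(X)$, the lemma contains the inequality
\begin{equation}\label{eks}
e^{h(Z)/n}\ge(1-t)e^{h(X)/n}+te^{h(Y)/n}
\end{equation}
of Erbar, Kuwada and Sturm (\cite{EKS}). In the next two proofs we apply it to $X\sim\nu_{K_0}$ and $Y\sim\nu_{K_1}$, following \cite{AR}.

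\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We may assume $p>1$. Let $u_t$ be the affine function of $t$ with $u_0^p=\E V(X)$ and $u_1^p=\E V(Y)$. Convexity of $V^{1/p}$ and the triangle inequality in $L^p$ give $\E V(Z)\le u_t^p$, and Lemma \ref{lem:star} gives $u_t^p\le n/p$. By \eqref{gibbs} and \eqref{eks}, $\log\nu(K_t)\ge F(t)=F_1(t)+F_2(t)$, where
\[
F_1=n\log\big((1-t)e^{h(X)/n}+te^{h(Y)/n}\big),\qquad F_2=-u_t^p,
\]
with equality at $t=0,1$. Now $(F_1')^2=-nF_1''$ and $(F_2')^2=-\frac p{p-1}u_t^pF_2''\le-\frac n{p-1}F_2''$. By Cauchy--Schwarz, $(F')^2\le-\frac{pn}{p-1}F''$. Thus $e^{aF}$ is concave for $a=\frac{p-1}{pn}$.
\end{proof}

\begin{lem}\label{lem:far}
If $L\ge2n$, then \eqref{BM} holds with $a=\frac1{9n}$.
\end{lem}
\begin{proof}
We have $h(Y)-h(X)=-L+\E V(Y)-\E V(X)\le n-L$, and $\psi$ decreases on $(-\infty,0]$. So \eqref{gibbs}, \eqref{eks} and convexity of $V$ give $\delta\ge n\psi(1-L/n)$, that is,
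\[
\log\frac{\nu(K_t)}{\nu(K_0)}\ge F(t):=n\log(1-t+te^{1-L/n})-tn,
\]
with equality at $t=0,1$. Put $q=(1-e^{1-L/n})/(1-t+te^{1-L/n})\ge\frac12$. Then $F'=-n(q+1)$ and $F''=-nq^2$. Hence $(F')^2\le-9nF''$, and $e^{F/(9n)}$ is concave.
\end{proof}

To go further we need other couplings. Informally, a symmetric star body may have most of its mass in two distant pieces, and the Brenier map can translate these in opposite directions with almost no gain in entropy.

In Section \ref{sec:loc} we first run Eldan's stochastic localization on both sets with the same noise, and only then apply the Brenier map. Such coupled processes were used for the stability of the Brunn--Minkowski inequality in \cite[Section 5]{El}, and differences of covariance processes control an entropy deficit in \cite{ElM}. Here we normalize by the sum of the two covariances, which lets us do without a Poincar\'e inequality for the sets. Restricting to a region where $\nabla V$ is small is an idea from \cite{Li}, and we use it as in \cite{Y1}.

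In Section \ref{sec:gauss} we optimize over all couplings and reduce to Gaussian vectors by doubling. This method goes back to Lieb (\cite{Lieb}); we follow its entropic form from \cite{GN,LCCV}. Its compatibility with evenness and centering was exploited in \cite{NT,CW}. For convex sets, the passage from Gaussian saturation to \eqref{BM} through an auxiliary weight appears in \cite{MNT,Am}. Without convexity, Gaussians of variance larger than $1$ must be allowed, and they are the source of the constant $\beta$.

\section{Dimensional concavity for even log-concave measures}\label{sec:loc}

In this section $V$ is even and convex, and $K_1$ is symmetric. We may take $V$ lower semicontinuous. It is then the pointwise limit of the nonnegative, even, convex $C^1$ functions $\inf_y\{V(y)+j|x-y|^2\}+|x|^2/j$, and the measures of compact sets converge. So we assume that $V$ is $C^1$ and tends to infinity at infinity. By John's theorem, after a linear change of variables,
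\begin{equation}\label{john}
\{|x|\le1\}\subseteq\{V\le n\}\subseteq\{|x|\le\sqrt n\}.
\end{equation}
Convexity then gives $|x|\le\sqrt n\max(1,V(x)/n)$. For $X\sim\nu_{K_0}$ and $Y\sim\nu_{K_1}$, Lemma \ref{lem:star} yields
\begin{equation}\label{moments}
\|V(X)\|_4+\|V(Y)\|_4\le Cn,\qquad \|X\|_4+\|Y\|_4\le C\sqrt n .
\end{equation}

We now construct the coupling. For $r\in\{0,t,1\}$, $\theta\in\R^n$ and a symmetric matrix $Q$, let
\[
\Phi_r(\theta,Q)=\log\int_{K_r}e^{\ip\theta x-\frac12\ip{Qx}x}\dd\nu(x).
\]
The \emph{tilted measure} on $K_r$ is the probability measure with density $e^{\ip\theta x-\frac12\ip{Qx}x-\Phi_r}$ with respect to $\nu$. Let $(B_u)_{0\le u\le1}$ be a standard Brownian motion, and let $\E_u$ and $\Cov_u$ denote expectation and covariance given its past up to time $u$. Starting from zero, solve
\begin{gather*}
\dd\theta^i_u=\sigma_u^2b_u^i\dd u+\sigma_u\dd B_u\quad(i=0,1),\qquad \dd Q_u=\sigma_u^2\dd u,\\
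\sigma_u=(I+A^0_u+A^1_u)^{-1/2}.
\end{gather*}
Here $b^i_u$ and $A^i_u$ are the barycenter and covariance of the tilted measure $\mu^i_u$ on $K_i$ with parameters $(\theta^i_u,Q_u)$. The sets are compact, so the coefficients are bounded and Lipschitz in $(\theta^0,\theta^1,Q)$, and there is a unique strong solution.

Put $\theta^t=(1-t)\theta^0+t\theta^1$ and $b^t=(1-t)b^0+tb^1$. Let $\hat b^r$ be the barycenter of the tilted measure on $K_r$ with parameters $(\theta^r,Q)$, so that $\hat b^r=b^r$ for $r=0,1$. It\^o's formula gives
\begin{equation}\label{ito}
\dd\Phi_r(\theta^r,Q)=\ip{\sigma\hat b^r}{\dd B}+\tfrac12\big(|\sigma b^r|^2-|\sigma(b^r-\hat b^r)|^2\big)\dd u.
\end{equation}
Consequently $\ell^i_u=\log(\dd\mu^i_u/\dd\nu_{K_i})$ satisfies
\begin{equation}\label{ell}
\dd\ell^i_u(x)=\ip{\sigma(x-b^i)}{\dd B}-\tfrac12|\sigma(x-b^i)|^2\dd u .
\end{equation}
Thus, for every bounded Borel function $f$, the process $\int f\dd\mu^i_u$ is a martingale with differential $\ip{\int f(x)(x-b^i)\dd\mu^i_u}{\sigma\dd B}$.

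Given the Brownian path, draw $(X,Y)$ from the Brenier coupling of $\mu^0_1$ and $\mu^1_1$. This coupling is unique, so it depends continuously, hence measurably, on the parameters. By the martingale property, the conditional laws of $X$ and $Y$ at time $u$ are $\mu_u^0$ and $\mu_u^1$. In particular $X\sim\nu_{K_0}$ and $Y\sim\nu_{K_1}$. Set
\[
\xi=Y-X,\qquad \xi_u=\E_u\xi=b_u^1-b_u^0,\qquad \Delta_u=A_u^1-A_u^0,
\]
so that $\dd\xi_u=\Delta_u\sigma_u\dd B_u$, and define
\[
\cD=\E\int_0^1|\sigma_u(\xi-\xi_u)|^2\dd u .
\]
Let $J$ be the variable of Lemma \ref{lem:transport} for the pair $\mu^0_1,\mu_1^1$. Writing out the two densities, we obtain the pointwise identity
\begin{equation}\label{identity}
L=V(Y)-V(X)+\Lambda-J,\qquad \Lambda:=\ell^0_1(X)-\ell^1_1(Y).
\end{equation}
We will bound the terms on its right side in terms of the deficit $\delta$.

\begin{lem}\label{lem:deficit}
We have $\delta\ge\frac12t(1-t)\cD+n\,\E\psi(J/n)$.
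\end{lem}
\begin{proof}
Let $\Psi_u=\Phi_t-(1-t)\Phi_0-t\Phi_1$, where $\Phi_r$ is evaluated at $(\theta^r_u,Q_u)$. Then $\Psi_0=\delta$, and \eqref{ito} gives
\[
\delta\ge\E\Psi_1+\tfrac12t(1-t)\,\E\int_0^1|\sigma_u\xi_u|^2\dd u .
\]
At time $1$, apply \eqref{gibbs} with the tilted potentials to $Z$, $X$ and $Y$; for the last two it is an equality. By Lemma \ref{lem:transport} and convexity of $V$,
\[
\Psi_1\ge\E_1\Big[n\psi(J/n)+t(1-t)\Big(\tfrac12\ip{Q_1\xi}\xi-\ip{\theta_1^1-\theta_1^0}\xi\Big)\Big].
\]
Substitute $Q_1=\int_0^1\sigma_u^2\dd u$ and $\theta^1_1-\theta^0_1=\int_0^1\sigma_u^2\xi_u\dd u$, and complete the square.
\end{proof}

The choice of $\sigma$ ensures that
\begin{equation}\label{cov}
\sigma_u\le I,\qquad \Cov_u(\sigma_uY)\le I,\qquad \Cov_u(\sigma_u(X+Y))\le2I .
\end{equation}

\begin{lem}\label{lem:Delta}
We have $\E\int_0^1\|\sigma_u\Delta_u\sigma_u\|_\HS^2\dd u\le2\cD$.
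\end{lem}
\begin{proof}
The eigenvalue of $\sigma\Delta\sigma$ at a unit eigenvector $e$ is
\[
\Var_u\ip{\sigma Y}e-\Var_u\ip{\sigma X}e=\Cov_u\big(\ip{\sigma\xi}e,\ip{\sigma(X+Y)}e\big).
\]
By \eqref{cov}, its square is at most $2\Var_u\ip{\sigma\xi}e$. Sum over an orthonormal eigenbasis and integrate.
\end{proof}

Let $G=\{y:\ip{\nabla V(y)}y\le2n\}$. Since $\ip{\nabla V(y)}y\ge0$, Lemma \ref{lem:star} gives $\mathbb P(Y\in G)\ge\frac12$. The next estimate is the only one that uses the symmetry of $K_1$.

\begin{lem}\label{lem:potential}
We have $\E\big[\mathbf 1_G(Y)(V(Y)-V(X))\big]\le Cn\sqrt\cD$.
\end{lem}
\begin{proof}
Let $W=\mathbf 1_G\nabla V$. By convexity, the left side is at most $\E\ip{W(Y)}\xi$. For $y\in G$, convexity also gives $\ip{\nabla V(y)}x\le V(x)-V(y)+2n$. As $V$ is even,
\[
|\ip{W(y)}x|\le V(x)+2n\qquad\text{for all }x,y .
\]
In particular $|W|\le3n$ by \eqref{john}. Hence, for every $y$,
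\begin{align*}
|\sigma_u^{-1}W(y)|^2&=|W(y)|^2+\ip{(A_u^0+A_u^1)W(y)}{W(y)}\\
&\le R_u:=9n^2+\E_u\big[(V(X)+2n)^2+(V(Y)+2n)^2\big].
\end{align*}
By \eqref{moments}, $\E R_u\le Cn^2$. With $w_u=\E_uW(Y)$, write
\begin{equation}\label{split}
\E\ip{W(Y)}\xi=\int_0^1\E\ip{W(Y)}{\xi-\xi_u}\dd u+\int_0^1\E\ip{w_u}{\xi_u}\dd u .
\end{equation}
By Cauchy--Schwarz, the first term is at most $Cn\sqrt\cD$.

For the second term, note that $w_0=0$, because $W$ is odd and $\nu_{K_1}$ is even. Moreover $\dd w=H\sigma\dd B$, where $H_u=\E_u[W(Y)(Y-b^1_u)^{\mathsf T}]$. If $U$ is centered with covariance at most $I$, then $|\E fU|^2\le\E f^2$ for every scalar random variable $f$. Applying this conditionally with $U=\sigma(Y-b^1)$ to each row of $\sigma^{-1}H\sigma$, we get $\|\sigma^{-1}H\sigma\|_\HS^2\le R_u$. So for $v\le1$, the It\^o isometry and Lemma \ref{lem:Delta} give
\[
\E\ip{w_v}{\xi_v}=\E\int_0^v\ip{\sigma^{-1}H\sigma}{\sigma\Delta\sigma}_\HS\dd u\le Cn\sqrt\cD .
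\]
This bounds the second term of \eqref{split}.
\end{proof}

\begin{lem}\label{lem:Lambda}
We have $\E|\Lambda|\le Cn\sqrt\cD$.
\end{lem}
\begin{proof}
We use the Burkholder--Davis--Gundy (BDG) inequalities, whose constants in Euclidean space do not depend on the dimension. Let $S=\sup_u\|\sigma_u^{-1}\|_{\mathrm{op}}$. Since $S^2\le1+\sup_u\E_u(|X|^2+|Y|^2)$, Doob's inequality and \eqref{moments} give $\|S\|_4\le C\sqrt n$.

Put $\xi^*=\sup_u|\xi_u-\xi_0|$. The quadratic variation of $(\xi_u)$ is at most $S^2\int_0^1\|\sigma\Delta\sigma\|_\HS^2\dd u$. Also,
\[
|\xi-\xi_0|\le\xi^*+\int_0^1|\xi-\xi_u|\dd u\le\xi^*+S\Big(\int_0^1|\sigma_u(\xi-\xi_u)|^2\dd u\Big)^{1/2}.
\]
By BDG, H\"older's inequality with $\frac34=\frac14+\frac12$, and Lemma \ref{lem:Delta},
\begin{equation}\label{xi}
\|\xi^*\|_{4/3}+\|\xi-\xi_0\|_{4/3}\le C\sqrt{n\cD}.
\end{equation}

Let $M=\int_0^1\sigma_u\dd B_u$. As $\sigma\le I$, BDG gives $\|M\|_4\le C\sqrt n$. The integrated form of \eqref{ell} is an identity between polynomials in $x$, so it may be evaluated at $X$ and $Y$. This gives
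\begin{align*}
\Lambda={}&-\ip{\xi-\xi_0}M+\int_0^1\ip{\xi_u-\xi_0}{\sigma_u\dd B_u}\\
&+\frac12\int_0^1\ip{\sigma_u(\xi-\xi_u)}{\sigma_u(X+Y-b^0_u-b^1_u)}\dd u .
\end{align*}
The first term has $L^1$ norm at most $Cn\sqrt\cD$, by \eqref{xi} and H\"older's inequality. The second has $L^1$ norm at most $C\E\xi^*\le C\sqrt{n\cD}$, by BDG. The third has $L^1$ norm at most $\sqrt{n\cD}$, by \eqref{cov} and Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By part (1) and Lemma \ref{lem:far}, it remains to obtain the exponent $c/n^2$ when $L\le2n$. Put $d=\delta/(t(1-t))$. Lemma \ref{lem:deficit}, \eqref{psi} and Jensen's inequality give $\cD\le2d$ and $g(\E|J|/n)\le d/n$. The latter implies $\E|J|\le\sqrt{3nd}+3d$.

Multiply \eqref{identity} by $\mathbf 1_G(Y)$ and take expectations. By Lemmas \ref{lem:potential} and \ref{lem:Lambda},
\[
L/2\le Cn\sqrt d+3d .
\]
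If $d\le1$, this gives $d\ge c'L^2/n^2$ for a universal $c'\in(0,\frac14]$. If $d>1$, the same bound holds because $L\le2n$. Take $a=c/n^2$ with $c=\min(\frac19,\frac{c'}2)$. Then $aL\le1$, and by \eqref{psi},
\[
\psi(-aL)/a\le2t(1-t)aL^2\le\delta .\qedhere
\]
\end{proof}

\section{Dimensional concavity for the Gaussian measure}\label{sec:gauss}

Write $D(X)=-h(X)+\frac12\E|X|^2+\frac n2\log2\pi$ for the entropy relative to $\gamma$. Fix $0<s\le t<1$, and set
\[
k=s\log\frac st+(1-s)\log\frac{1-s}{1-t},\qquad \eta=\tfrac12\max(t^2-s,0).
\]
Theorem \ref{thm:gauss} will follow from an entropy inequality that requires no log-concavity.

\begin{prop}\label{prop:entropy}
Any two centered random vectors $X,Y$ in $\R^n$ with finite second moments and finite entropies admit a coupling such that
\begin{equation}\label{entropy}
D((1-t)X+tY)\le(1-s)D(X)+sD(Y)+nk+\eta\,\E|Y|^2 .
\end{equation}
\end{prop}

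\begin{lem}\label{lem:gaussians}
Proposition \ref{prop:entropy} holds when $X$ and $Y$ are Gaussian.
\end{lem}
\begin{proof}
First let $n=1$, and let $x,y>0$ be the standard deviations. Then $D(X)=\varphi(x)$, where $\varphi(x)=\frac12(x^2-1)-\log x\ge0$. A jointly Gaussian coupling can give $Z$ any standard deviation in the interval $\big[\,|(1-t)x-ty|,\ (1-t)x+ty\,\big]$. Let $z$ be the point of this interval nearest to $1$. We claim that
\begin{equation}\label{scalar}
\varphi(z)\le(1-s)\varphi(x)+s\varphi(y)+k+\eta y^2 .
\end{equation}
This is clear if $z=1$.

If $z<1$, then $z=(1-t)x+ty$. The expression
\[
(1-s)\varphi(rx)+s\varphi(ry)+k-\varphi(rz)
\]
is an affine function of $r^2$, and it is nonnegative at $r=1/z>1$. Its limit as $r\to0$ is $k+\log z-(1-s)\log x-s\log y$, which is nonnegative by the weighted AM--GM inequality. Hence it is nonnegative at $r=1$.

If $z>1$, then $z\le ty$ or $z\le(1-t)x$. The function $\varphi(r)/r^2$ increases to $\frac12$ on $[1,\infty)$. In the first case we get $\varphi(z)\le t^2\varphi(y)\le s\varphi(y)+\eta y^2$. In the second we get $\varphi(z)\le(1-t)^2\varphi(x)\le(1-s)\varphi(x)$. This proves \eqref{scalar}.

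For general $n$, rotate so that $Y=(y_iN_i')_{i\le n}$, and write $X=PN$. Here $N,N'$ are standard Gaussian vectors, and $P$ is lower triangular with diagonal entries $x_i>0$. Let $z_i$ correspond to $(x_i,y_i)$ as above. Take the pairs $(N_i,N_i')$ independent of each other, each jointly Gaussian and such that $(1-t)x_iN_i+ty_iN_i'$ has variance $z_i^2$. Since conditioning reduces entropy,
\[
h(Z)\ge\sum_ih\big(Z_i\mid(N_j,N_j')_{j<i}\big)=\sum_i\tfrac12\log(2\pi ez_i^2).
\]
With $\omega=\frac12\sum_{j<i}P_{ij}^2$, it follows that $D(Z)\le\sum\varphi(z_i)+(1-t)^2\omega$. On the other hand, $D(X)=\sum\varphi(x_i)+\omega$ and $D(Y)=\sum\varphi(y_i)$. Sum \eqref{scalar} over $i$ and use $(1-t)^2\le1-s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
Fix $\varepsilon>0$, and put
\[
c_0=\tfrac12\big(1-s-(1-t)^2\big)>0,\qquad c_1=\tfrac12(s-t^2)+\eta+\varepsilon>0 .
\]
For a coupling $\pi$ of $X$ and $Y$, and an independent standard Gaussian vector $N$, define
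\begin{align*}
\mathcal G(\pi)={}&h(Z+\varepsilon N)-t(1-t)\E\ip XY\\
&+\big[c_0\E|X|^2-(1-s)h(X)\big]+\big[c_1\E|Y|^2-sh(Y)\big].
\end{align*}
This is at least its value at $\varepsilon=0$, which is $(1-s)D(X)+sD(Y)+\eta\E|Y|^2-D(Z)$. Let $\mathcal F(X,Y)=\sup_\pi\mathcal G(\pi)$, and let $m$ be the infimum of $\mathcal F$ over all pairs of laws as in the proposition. By Lemma \ref{lem:gaussians}, $\mathcal F\ge-nk$ on Gaussian pairs. We show that $m\ge-nk$.

\emph{Step 1: the infimum is attained.} Up to an additive constant, each bracket is a positive multiple of the relative entropy with respect to a Gaussian measure. It is therefore bounded below and weakly lower semicontinuous, and its sublevel sets have bounded second moments. For the independent coupling, the first line of $\mathcal G$ is at least $h(\varepsilon N)$, because the vectors are centered. Hence $m$ is finite, and a minimizing sequence has bounded second moments. Its weak limit points are centered and have finite second moments and entropies.

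It remains to check that $\mathcal F$ is lower semicontinuous when $X_j\to X$ and $Y_j\to Y$ in law with bounded second moments. Fix a coupling $\pi$ of $X$ and $Y$. Let $X_j'$ and $Y_j'$ be $X_j$ and $Y_j$ conditioned to have norm at most $R_j$. If $R_j\to\infty$ slowly enough, they converge to $X$ and $Y$ in the quadratic Wasserstein distance. By the gluing lemma, they have couplings converging to $\pi$ in that distance.

With probability $p_j=\mathbb P(|X_j|>R_j)$, replace $X_j'$ by a sample of $X_j$ conditioned on $|X_j|>R_j$. Do the same for $Y_j'$, with probability $q_j=\mathbb P(|Y_j|>R_j)$, making all these choices independently. The resulting couplings $\pi_j$ of $X_j$ and $Y_j$ converge weakly to $\pi$. The vectors $e_j=\E[X_j;|X_j|>R_j]$ and $f_j=\E[Y_j;|Y_j|>R_j]$ tend to zero, so
\[
\E\ip{X_j}{Y_j}=\E\ip{(1-p_j)X_j'+e_j}{(1-q_j)Y_j'+f_j}\longrightarrow\E\ip XY .
\]
The densities $\rho_j$ of $Z_j+\varepsilon N$ converge pointwise and are bounded by $M=(2\pi\varepsilon^2)^{-n/2}$. Fatou's lemma for $\rho_j\log(M/\rho_j)$ gives $\liminf h(Z_j+\varepsilon N)\ge h(Z+\varepsilon N)$. Thus $\liminf\mathcal G(\pi_j)\ge\mathcal G(\pi)$, as required.

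\emph{Step 2: doubling.} Let $(X,Y)$ be a minimizer. Take independent copies $X_1,X_2$ of $X$, put $X_\pm=(X_1\pm X_2)/\sqrt2$, and define $Y_\pm$ likewise. Exchanging $X_1$ and $X_2$ shows that the conditional law of $X_-$ given $X_+$ is even, hence centered. We have
\[
h(X_+)+h(X_-\mid X_+)=2h(X),
\]
and second moments bound both terms from above. So $X_+$ and almost all of these conditional laws are admissible. The same holds for $Y$.

Fix $\tau>0$. Couple $X_+$ and $Y_+$ so that $\mathcal G>\mathcal F(X_+,Y_+)-\tau$. Given $(X_+,Y_+)=(x,y)$, couple the laws of $X_-\mid X_+=x$ and $Y_-\mid Y_+=y$ so that $\mathcal G>m-\tau$. These are Borel conditions, so the Jankov--von Neumann theorem provides a measurable choice. Rotating back, we obtain two couplings $(X_i,Y_i)$, $i=1,2$, of $X$ and $Y$.

Let $U_i=Z_i+\varepsilon N_i$ with independent standard Gaussian vectors $N_i$, and let $U_\pm=(U_1\pm U_2)/\sqrt2$. The noises in $U_+$ and $U_-$ are again independent and standard, so
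\[
h(U_1)+h(U_2)\ge h(U_+,U_-)\ge h(U_+)+h(U_-\mid X_+,Y_+).
\]
For each of the other terms of $\mathcal G$ the corresponding relation is an equality. Therefore
\[
2m=2\mathcal F(X,Y)\ge\mathcal F(X_+,Y_+)+m-2\tau .
\]
Since $\tau$ is arbitrary, $(X_+,Y_+)$ is also a minimizer. Iterating, and using the central limit theorem with the semicontinuity from Step 1, we find a Gaussian minimizer. Hence $m\ge-nk$.

\emph{Step 3: removing $\varepsilon$.} For given $X$ and $Y$, we now have couplings $\pi_\varepsilon$ with $\mathcal G(\pi_\varepsilon)\ge-nk-\varepsilon$. Under $\pi_\varepsilon$, the quantity $D(Z+\varepsilon N)$ exceeds the right side of \eqref{entropy} by at most $\varepsilon+\varepsilon\E|Y|^2+n\varepsilon^2/2$. By lower semicontinuity of $D$, any weak limit point of $\pi_\varepsilon$ as $\varepsilon\to0$ satisfies \eqref{entropy}.
\end{proof}

The constant $\beta$ enters when we compare $\eta$ with $k$.

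\begin{lem}\label{lem:k}
We have $\eta\le\beta k$ and $\dfrac{(t-s)^2}{2(1-s-(1-t)^2)}\le k$.
\end{lem}
\begin{proof}
Note that $k=\int_s^t\frac{r-s}{r(1-r)}\dd r$. On $[s,t]$ we have $r(1-r)=1-r-(1-r)^2\le1-s-(1-t)^2$, which gives the second claim.

Let $\phi(\lambda)=\lambda\log\lambda-\lambda+1$. On $(1,\infty)$, the derivative of $(\lambda-2)/\phi(\lambda)$ has the sign of $2\log\lambda-\lambda+1$. The maximum is therefore attained at $\lambda_*$, where it equals $1/\log\lambda_*=2\beta$. Thus
\begin{equation}\label{beta}
\lambda-2\le2\beta\phi(\lambda)\qquad(\lambda\ge1).
\end{equation}
Now take $\lambda=\frac{1-s}{1-t}$. Using $r\le t$ in the integral gives $k\ge\frac{1-t}t\phi(\lambda)$, while $t^2-s=(1-t)(\lambda-1-t)$. So it suffices to show that $t(\lambda-1-t)\le2\beta\phi(\lambda)$.

For $\lambda\ge3$, the left side is at most $\lambda-2$, and \eqref{beta} applies. For $\lambda\le3$, it is at most
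\[
\frac{(\lambda-1)^2}4\le\frac{\phi(\lambda)}{\phi(3)}\le2\beta\phi(\lambda).
\]
Here we used \eqref{beta} at $3$, and the fact that $\phi(\lambda)/(\lambda-1)^2$ decreases, since $\phi(1)=\phi'(1)=0$ and $\phi''$ decreases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Let $X\sim\gamma_{K_0}$ have mean $b_0$. Apply Proposition \ref{prop:entropy} to $X-b_0$ and $Y-b$, and use $D(U)=D(U-\E U)+\frac12|\E U|^2$. We obtain a coupling with
\begin{align*}
D(Z)\le{}&(1-s)D(X)+sD(Y)+nk+\eta\,\E|Y-b|^2\\
&+\tfrac12\big(|(1-t)b_0+tb|^2-(1-s)|b_0|^2-s|b|^2\big).
\end{align*}
The maximum of the second line over $b_0$ is $\frac{(t-s)^2}{2(1-s-(1-t)^2)}|b|^2$. By Lemma \ref{lem:k} and \eqref{gibbs},
\[
\log\gamma(K_t)\ge(1-s)\log\gamma(K_0)+s\log\gamma(K_1)-k/a .
\]
Let $M=(1-t)\gamma(K_0)^a+t\gamma(K_1)^a$, and choose $s=t\gamma(K_1)^a/M$. Then $s\le t$ because $\gamma(K_1)\le\gamma(K_0)$, and the right side equals $\frac1a\log M$.
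\end{proof}

\section{Optimality of the exponents}\label{sec:ex}

We compare a short thin cylinder with a thin double cone.

\begin{lem}\label{lem:example}
Let $m=n-1\ge1$, $p\ge1$ and $q>0$. Suppose that $e^{-|x|^p}\dd x$ satisfies \eqref{BM} with $a=q/m$ for all symmetric star bodies. Let $\lambda\ge1$, $0<\rho\le\frac12$ and $w=(1-t)\lambda+t$, and assume that $\zeta:=1/w-\rho pt^{p-1}>0$. Then
\begin{equation}\label{example}
\frac1q\log\big((1-t)\lambda^q+te^{-\rho q}\big)\le\log w-\rho t^p+\frac1m\log\frac{2e^2}\zeta .
\end{equation}
\end{lem}
\begin{proof}
By scaling, the hypothesis also holds for the density $e^{-\rho m|x|^p}$. Write $x=(u,y)\in\R\times\R^m$, and consider the symmetric star bodies
\[
K_0=\{|u|\le\tfrac1m,\ |y|\le\varepsilon\lambda\},\qquad K_1=\{|u|\le1,\ |y|\le\varepsilon|u|\}.
\]
Every point of $K_t$ satisfies $|u|\le t+\frac1m$ and $|y|\le\varepsilon\big((1-t)\lambda+|u|+\frac1m\big)$. Divide the measures of $K_0,K_1,K_t$ by twice the volume of the $m$-dimensional ball of radius $\varepsilon$, and let $\varepsilon\to0$. The limits satisfy
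\begin{gather*}
I_0=\lambda^m\int_0^{1/m}e^{-\rho mu^p}\dd u\ge\frac{\lambda^m}{2m},\qquad
I_1=\int_0^1u^me^{-\rho mu^p}\dd u\ge\frac{e^{-\rho m}}{2m},\\
I_t\le\int_0^{t+1/m}\big(w+u-t+\tfrac1m\big)^me^{-\rho mu^p}\dd u .
\end{gather*}
Using $1+r\le e^r$, $w\ge1$ and $u^p\ge t^p+pt^{p-1}(u-t)$, we bound the last integrand by $e\,w^me^{-\rho mt^p}e^{m\zeta(u-t)}$. As $0<\zeta\le1$, this gives $I_t\le e^2w^me^{-\rho mt^p}/(m\zeta)$. Substituting the three bounds into $I_t^a\ge(1-t)I_0^a+tI_1^a$ proves \eqref{example}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $a=q/m>0$ be a valid exponent. Small concentric balls show that $a\le1/n$, so $q\le1$. Take $\lambda=1$, $t=\frac12$ and $\rho=\frac14$, for which $\zeta\ge\frac12$. Then \eqref{example} gives
\[
\frac q{192}\le\frac1q\log\cosh\frac q8\le\frac{1-2^{1-p}}8+\frac4m\le\frac{p-1}{4p}+\frac4m .
\]
Thus $a\le48\frac{p-1}{pm}+\frac{768}{m^2}\le Ca_{n,p}$.
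\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gauss}]
Lemma \ref{lem:star} with $V=|x|^2/2$, together with approximation by compact star bodies, gives $\E|Y-b|^2+|b|^2\le n$. The stated exponents, and the bound $n\alpha_n\ge\kappa$, now follow from Theorem \ref{thm:gauss}.

For the limit, let $0<q<\limsup n\alpha_n$. Then Lemma \ref{lem:example} applies with $p=2$ for infinitely many $m$. Fix $\lambda=\lambda_*$ and $\rho<\frac12$. For $t$ close to $1$ we have $\zeta>0$, and letting $m\to\infty$ in \eqref{example} gives
\[
\frac1q\log\big((1-t)\lambda_*^q+te^{-\rho q}\big)\le\log\big((1-t)\lambda_*+t\big)-\rho t^2 .
\]
The two sides agree at $t=1$. Comparing their derivatives there, and then letting $\rho\to\frac12$, we get
\[
\frac{(\lambda_*\sqrt e)^q-1}q\le\lambda_* .
\]
The left side is strictly increasing in $q$. At $q=\kappa$ it equals $(\lambda_*-1)/\kappa=\lambda_*$, because $\kappa(\log\lambda_*+\frac12)=\kappa\lambda_*/2=\log\lambda_*$. Hence $q\le\kappa$.
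\end{proof}

\end{document}
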